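\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{An area law for strongly irreducible $\Z^d$ subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d\ge2$ and $\alpha<d-1$. We show that any family containing at most $2^{n^\alpha}$ cubic patterns of each large side $n$ is avoided by some strongly irreducible $\Z^d$ subshift, and that every point of this subshift can be made to contain at least $2^{n^\alpha}$ patterns of each large side $n$. Both statements fail for $\alpha>d-1$. We also construct a strongly irreducible sofic $\Z^2$ shift with no computable point.
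\end{abstract}

\section{Introduction}

\subsection{Statement of the main results}

A subshift $X\subseteq A^{\Z^d}$ is \textbf{strongly irreducible (SI) with gap $g$} if, whenever $x,y\in X$ and $E,F\subseteq\Z^d$ are more than $g$ apart, some $z\in X$ coincides with $x$ on $E$ and with $y$ on $F$. We call such a $z$ a \textbf{gluing}.

One expects a system with this much freedom to contain simple configurations. In dimension one it does: periodic points are dense, by a theorem of Bertrand \cite{Bertrand} that was also found by Weiss (see \cite{CC}). The same holds for SI $\Z^2$ shifts of finite type (SFTs) \cite{Lightwood}. Hochman \cite{Hochman}, answering a question from \cite{CC}, showed that for $d\ge2$ an SI subshift need not have any periodic point. Salo \cite{Salo} has since deduced that its automorphism group need not be residually finite.

This leaves open how complicated the simplest point of an SI subshift can be. Call an element of $A^{[0,n)^d}$ an \textbf{$n$-pattern}, and let $N_n(x)$ be the number of $n$-patterns that appear in $x$. Absence of periodic points means only that $N_n(x)\to\infty$ for every $x$. Hochman asked \cite[Problem 7.2]{Hochman} whether one can force polynomial growth of any degree, or even growth like $2^{n^\alpha}$. We determine the critical exponent.

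\begin{thm}\label{thm:main}
For every $d\ge2$ there is a constant $c$ such that the function
\[
\varphi(n)=n^{d-1}\,2^{-c\sqrt{\log n}}
\]
has the following property. Let $Y\subseteq A^{\Z^d}$ be an SI subshift with more than one point, and let $\eta>0$. There is an $n_0$ such that, given any sets $\cP_n$ of $n$-patterns with $|\cP_n|\le2^{\varphi(n)}$, there is an SI subshift $X\subseteq Y$ with entropy $h(X)>h(Y)-\eta$ in which, for all $x\in X$ and $n\ge n_0$,
\begin{enumerate}
\item no pattern from $\cP_n$ appears in $x$;
\item $N_n(x)\ge2^{\varphi(n)}$.
\end{enumerate}
\end{thm}

The exponent $d-1$ cannot be raised in either conclusion:

\begin{thm}\label{thm:upper}
Fix $d\ge2$ and an alphabet $A$.
\begin{enumerate}
\item If $\psi\ge0$ and $\psi(n)/n^{d-1}\to\infty$, there are sets $\cP_n$ of $n$-patterns with $|\cP_n|\le2^{\psi(n)}$ such that every SI subshift of $A^{\Z^d}$ contains a pattern from $\cP_n$ for all large $n$.
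\item Every SI subshift of $A^{\Z^d}$ contains a point $x$ with $\log N_n(x)=O(n^{d-1})$.
\end{enumerate}
\end{thm}

Together these answer Hochman's question for every exponent but one.

\begin{cor}\label{cor:problem}
Let $d\ge2$ and $\kappa,\alpha>0$. An SI $\Z^d$ subshift satisfying $N_n(x)\ge\kappa2^{n^\alpha}$ for all of its points $x$ and all $n$ exists if $\alpha<d-1$, and does not exist if $\alpha>d-1$.
\end{cor}

The first conclusion of Theorem \ref{thm:main} also controls algorithmic complexity. Recall that a subshift is \textbf{effectively closed} if it is defined by a computably enumerable list of forbidden patterns.

\begin{cor}\label{cor:kolmogorov}
For $d\ge2$ there is an effectively closed SI subshift of $\{0,1\}^{\Z^d}$ in which every $n$-pattern has Kolmogorov complexity at least $n^{d-1-o(1)}$.
\end{cor}

An SI SFT has decidable language \cite{HM}, and therefore has computable points. Our last result is that this fails already for sofic shifts, that is, for factors of SFTs. It is a strongly irreducible counterpart of Myers' nonrecursive tilings \cite{Myers}.

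\begin{thm}\label{thm:sofic}
For every $d\ge2$ there is an SI sofic subshift of $\{0,1\}^{\Z^d}$ with no computable point.
\end{thm}

In particular this subshift has no periodic point, as requested in \cite[Problem 7.4]{Hochman}. The resulting picture is as follows.

\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & SI $\Z$ & SI $\Z^2$ & SI $\Z^d$ sofic & SI $\Z^d$ subshift\\
Is there always a point & subshift & SFT & shift, $d\ge2$ & $d\ge2$\\
\hline
that is periodic? & yes \cite{Bertrand} & yes \cite{Lightwood} & no & no \cite{Hochman}\\
that is computable? & yes & yes & no & no\\
with $\log N_n=O(n^\alpha)$, $0<\alpha<d-1$? & --- & yes & see \S\ref{sec:concluding} & no\\
with $\log N_n=O(n^{d-1})$? & yes & yes & yes & yes\\
\hline
\end{tabular}
\end{center}

We do not settle the case $\alpha=d-1$ of Corollary \ref{cor:problem}, nor the question of whether SI $\Z^3$ SFTs have periodic points.

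\subsection{Discussion}

If no mixing is required, the number of patterns that can be avoided is governed by volume. For $\beta<1$, any family with at most $2^{\beta n^d}$ binary $n$-patterns for each large $n$ is avoided by some configuration \cite{RU}. Theorems \ref{thm:main} and \ref{thm:upper} say that strong irreducibility replaces the volume of a cube by its surface area. The boundary of an interval has bounded size, so Bertrand's theorem can be read as the case $d=1$ of the same law.

Durand, Levin and Shen \cite{DLS} proved an area law for planar SFTs. Every nonempty one has a point whose $n$-patterns have Kolmogorov complexity $O(n)$, and this order is attained. Their examples are built on a rigid hierarchical structure, which strong irreducibility rules out. In an SI subshift one may take any pattern, repeat it periodically, and change only thin walls between the copies. All the complexity must then be carried by the walls. Moreover it must survive when the walls are themselves cut up, any number of times and at any scales.

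One cannot simply take $X$ to be the set of all configurations that avoid the given patterns. Hochman showed that forbidding even a sparse family of periodic patterns can destroy strong irreducibility \cite[Example 1.2]{Hochman}. The reason is that a single site may matter to infinitely many constraints, while a gluing near that site offers only finitely many choices.

\subsection{Ideas from the construction}

We take two ideas from \cite{Hochman}. First, membership in $X$ is witnessed by a \textbf{certificate}, which is not written in the configuration and may be revised far from the place where we glue. Second, a damaged part of the certificate is repaired by sliding it along a long thin region until it meets the gap between $E$ and $F$. Where the gap is long, one starts again with regions transverse to it.

Hochman uses a large set of witnesses to protect one inequality between two symbols. We need to protect a message of almost $n^{d-1}$ bits in a cube of side $n$. This raises three difficulties.

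\begin{enumerate}
\item \emph{The message must survive every cut.} A message of level $j$ is divided into messages of level $j-1$, which are placed on a recursively defined set that we call a comb. We show that either the gap is large enough to hold a new comb, or the cube belongs essentially to one side, and every comb from that side can be repaired.

\item \emph{The levels compete for the same sites.} In \cite{Hochman}, higher levels are routed around lower ones. We let them overlap, and ask only that nearby combs of the same level use different slices. As a result, the crowding at level $j-1$ has a bound that does not depend on the crowding at level $j$, so it does not accumulate.

\item \emph{The certificate is hidden.} A simple pattern could therefore appear to contain the message merely through a lucky choice of where to look. But the address of a piece is far shorter than its content. Consequently one pattern accounts for only a small fraction of all messages.
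\end{enumerate}

\subsection{Standing notation}

Subshifts are nonempty, logarithms are to base $2$, and intervals consist of integers. Distances are measured in the sup norm, which affects only the value of the gap. The gap is an integer $g\ge0$. By induction and compactness, in an SI subshift with gap $g$ one can glue along countably many sets that are pairwise more than $g$ apart. We use this without comment.

\subsection{Organization of the paper}

Section \ref{sec:upper} proves Theorem \ref{thm:upper}. Section \ref{sec:combs} contains the combinatorics of combs. The subshift is defined in Section \ref{sec:construction} and shown to be SI in Section \ref{sec:SI}. Section \ref{sec:messages} proves Theorem \ref{thm:main} and the corollaries, and Section \ref{sec:sofic} proves Theorem \ref{thm:sofic}. Section \ref{sec:concluding} lists some open problems.

\section{Simple points (the upper bound)}\label{sec:upper}

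Theorem \ref{thm:upper} follows from a Toeplitz-type construction, similar in spirit to the upper bound in \cite{DLS}.

Let $X$ be SI with gap $g$. Put $\ell_0=1$, $\ell_{k+1}=2\ell_k+g$ and $p_k=\ell_k+g$, so that $p_{k+1}=2p_k$. Let $B_0$ be a $1$-pattern of $X$. Given an $\ell_k$-pattern $B_k$ of $X$, strong irreducibility provides an $\ell_{k+1}$-pattern $B_{k+1}$ of $X$ with a copy of $B_k$ at each offset in $\{0,p_k\}^d$. For $m\ge k$, the pattern $B_m$ is then a $p_k$-periodic array of copies of $B_k$, separated by walls of thickness $g$. Center the $B_m$ at the origin and pass to a limit. This gives $x\in X$, each of whose patterns appears in infinitely many $B_m$.

Given $n$, let $k$ be least with $\ell_k\ge n$. Then $p_k\le2(n+g)$. A cube of side $n$ contains at most $dgn^{d-1}$ sites of the walls between the copies of $B_k$. The pattern on the cube is determined by $B_k$, the position of the cube modulo $p_k$, and the symbols at those sites. Hence
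\[
N_n(x)\le(2n+2g)^d\,|A|^{dgn^{d-1}},
\]
which is part (2).

For part (1), note that $B_i$ is determined by $B_{i-1}$ and at most $dg\ell_i^{d-1}$ further symbols. Since $d\ge2$ and $\ell_i\ge2\ell_{i-1}$, the pattern $B_k$ is determined by at most $1+2dg\ell_k^{d-1}$ symbols. So the $n$-patterns of $x$ lie in a set $\mathcal U_n(g)$ that does not depend on $X$ and has size at most $2^{C_gn^{d-1}}$. Take $\cP_n=\bigcup_{g<g(n)}\mathcal U_n(g)$, where $g(n)\to\infty$ slowly enough that $|\cP_n|\le2^{\psi(n)}$. \qed

\section{Colored cubes and combs (combinatorial lemmas)}\label{sec:combs}

Fix $d\ge2$. For the rest of the paper fix constants $\varepsilon,K,\delta$, where $\varepsilon$ and $\delta$ are negative powers of $2$ and
\[
\varepsilon\le\frac1{30d},\qquad K=\varepsilon^{-d}+d(2/\varepsilon)^d,\qquad\delta\le\frac{\varepsilon}{2K}.
\]
In this section $s,\rho,m$ are positive integers with $m\rho\le\delta s$.

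\subsection{Colors}

\begin{itemize}
\item A \textbf{coloring} is a pair $(\cE,\cF)$ of subsets of $\Z^d$ at distance greater than $1$. Their elements have color $\cE$ and $\cF$ respectively. All other sites are \textbf{free}.
\item For $1\le k\le d$, a \textbf{$k$-cube} is a product, in any order, of $k$ intervals of $s$ integers and $d-k$ singletons. Its \textbf{directions} are the $k$ coordinates that vary.
\item If $k\ge2$ and $i$ is a direction of a $k$-cube, then fixing the $i$-th coordinate cuts it into $s$ cubes of dimension $k-1$. These are its \textbf{slices} in direction $i$.
\item A $1$-cube is \textbf{free} if it contains a free site. For $k\ge2$, a $k$-cube is \textbf{free} if in some direction at least $\varepsilon s$ of its slices are free.
\end{itemize}

\begin{lem}\label{lem:color}
Every $k$-cube that is not free can be given a color, $\cE$ or $\cF$, so that
\begin{enumerate}
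\item at least a fraction $(1-\varepsilon)^{k-1}$ of its sites have this color;
\item if $k\ge2$, every slice that is not free, in any direction, has this color.
\end{enumerate}
\end{lem}

\begin{proof}
A $1$-cube without free sites is monochromatic, since the two colors are never adjacent. For $k\ge2$ it suffices to show that all non-free slices of a non-free cube $R$ have the same color. We then give $R$ that color, and (1) follows by induction.

Let $k=2$. There are non-free slices in both directions. They are monochromatic, and each one in the first direction meets each one in the second. So they all have one color.

Let $k\ge3$, and let $S_1,S_2$ be non-free slices in directions $i_1,i_2$. Choose a direction $i\notin\{i_1,i_2\}$ of $R$, and let $S$ range over the $s$ slices of $R$ in direction $i$. Each of the cubes $S$, $S\cap S_1$, $S\cap S_2$ is free for fewer than $\varepsilon s$ choices of $S$. So for some $S$ none of them is free. By (2) in dimension $k-1$, the cubes $S_1$, $S\cap S_1$, $S$, $S\cap S_2$, $S_2$ have the same color.
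\end{proof}

\begin{cor}\label{cor:apart}
If $v+[0,s)^d$ has color $\cE$ and $v'+[0,s)^d$ has color $\cF$, then $\|v-v'\|>3\varepsilon s$.
\end{cor}

\begin{proof}
Otherwise the cubes share at least $(1-3d\varepsilon)s^d$ sites. In each cube, at most $d\varepsilon s^d$ sites fail to have the color of the cube. Since $5d\varepsilon<1$, some site would have both colors.
\end{proof}

\subsection{Combs}

A \textbf{comb} in a $1$-cube is one of its sites. For $k\ge2$, a comb in a $k$-cube consists of
\begin{itemize}
\item a direction, called the \textbf{main direction};
\item $m$ slices in this direction, pairwise at least $\rho$ apart, whose fixed coordinates are called the \textbf{heights} of the comb;
\item a comb in each of these slices.
\end{itemize}
Different slices may use different main directions. The recursion ends in $m^{k-1}$ sites, the \textbf{teeth} of the comb, which are pairwise at least $\rho$ apart. We number the teeth by listing the slices in order of height and numbering recursively within each.

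\begin{lem}[Creation]\label{lem:create}
Every free cube contains a comb whose teeth are all free. If $k\ge2$, its main direction can be any direction with at least $\varepsilon s$ free slices, and its heights can be taken at distance at least $\rho$ from any given set of at most $(K-1)m$ integers.
\end{lem}

\begin{proof}
For $k=1$ take a free site. For $k\ge2$ choose the heights one at a time. Each given integer, and each height already chosen, excludes fewer than $2\rho$ values. So fewer than $2Km\rho\le\varepsilon s$ values are excluded, and a free slice remains available. Apply induction in the chosen slices.
\end{proof}

\begin{lem}[Repair]\label{lem:repair}
Let $R$ be a $k$-cube of color $\cE$, and let a comb in $R$ be given. There is a new comb in $R$ such that, for every $i$, its $i$-th tooth is either free, or lies in $\cE$ and equals the old $i$-th tooth. If $k\ge2$, the two combs have the same main direction and heights. The same holds with $\cF$ in place of $\cE$.
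\end{lem}

\begin{proof}
If $k=1$ then $R\subseteq\cE$, and we keep the tooth. If $k\ge2$ we keep the $m$ slices. By Lemma \ref{lem:color}, each is free or has color $\cE$. Use Lemma \ref{lem:create} in the first case and induction in the second.
\end{proof}

\section{Main construction}\label{sec:construction}

\subsection{Parameters}

Let $Y\subseteq A^{\Z^d}$ be SI with gap $g$, with more than one point. Let $q>g$ be an integer and put $t_0=\lfloor q/(g+1)\rfloor^d$. At least two symbols occur in $Y$, and they can be prescribed independently on $(g+1)\Z^d$. We may therefore fix distinct $q$-patterns $P_\tau$ of $Y$, indexed by $\tau\in\{0,1\}^{t_0}$.

Let $s_0,s_1,\dots$ be powers of $2$ and let $m_1,m_2,\dots$ be positive integers. For $j\ge1$ put
\[
t_j=m_j^{d-1}t_{j-1},\qquad b_j=\varepsilon s_j.
\]
We assume that
\begin{gather}
s_0\ge q+g\quad\text{and}\quad(s_0-q)^d>4^dK(2q+2g)^d,\tag{P1}\\
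m_js_{j-1}\le\delta s_j\quad\text{for }j\ge1,\tag{P2}\\
\frac{d\log s_0}{t_0}+\sum_{j\ge1}\frac{d\log s_j}{t_{j-1}}\le\frac12.\tag{P3}
\end{gather}
By (P2), $b_j$ is a positive integer and $s_j\ge2s_{j-1}$. Write $Q_j(v)=v+[0,s_j)^d$. For $j\ge1$, combs in $Q_j(v)$ are always taken with $(s,\rho,m)=(s_j,s_{j-1},m_j)$.

Finally, for each $j\ge1$ let $T_j\subseteq\{0,1\}^{t_j}$ be an arbitrary nonempty set, the set of \textbf{targets}.

\subsection{Certificates}

A \textbf{$j$-cell} is a pair $(v,\tau)$, consisting of a \textbf{position} $v\in\Z^d$ and a \textbf{message} $\tau\in\{0,1\}^{t_j}$. For $j\ge1$, two $j$-cells are \textbf{close} if their positions are at most $3b_j$ apart. A \textbf{$j$-net} is a set whose points are pairwise more than $b_j$ apart, and which is maximal with this property. Every site is within $b_j$ of a $j$-net.

A \textbf{certificate} consists of a set $\cC_j$ of $j$-cells for each $j\ge0$, together with the following data and properties.
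\begin{enumerate}
\item[(C1)] \textbf{Roots.} For each $j\ge1$ there is given a $j$-net $\Lambda_j$. For every $v\in\Lambda_j$, the set $\cC_j$ contains a cell $(v,\tau)$ with $\tau\in T_j$, called a root.

\item[(C2)] \textbf{Sparsity.} For each $j\ge0$, at most $K$ cells of $\cC_j$ have their position in any one cube of side $s_j$.

\item[(C3)] \textbf{Children.} For $j\ge1$, each $(v,\tau)\in\cC_j$ is given a comb in $Q_j(v)$. Let $u_1,u_2,\dots$ be its teeth, and cut $\tau$ into consecutive words $\tau_1,\tau_2,\dots$ of length $t_{j-1}$. The cells $(u_i,\tau_i)$, called the children of $(v,\tau)$, belong to $\cC_{j-1}$.

\item[(C4)] \textbf{Separation.} For $j\ge1$, if two distinct cells of $\cC_j$ are close and their combs have the same main direction, then each height of one is at least $s_{j-1}$ from each height of the other.

\item[(C5)] \textbf{Blocks.} Each $(v,\tau)\in\cC_0$ is given a cube of side $q$ inside $Q_0(v)$, called its block. Blocks of distinct cells are more than $g$ apart.
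\end{enumerate}
A certificate of \textbf{depth $N$} is the same structure with only the levels $j\le N$.

The next lemma is what prevents crowding from building up. Its hypothesis does not include (C2) at level $j+1$.

\begin{lem}\label{lem:sparse}
Let $j\ge0$, and suppose that a set of $(j+1)$-cells is given combs satisfying (C4). Take all their children and, if $j\ge1$, add one $j$-cell at each point of a $j$-net. The resulting set satisfies (C2).
\end{lem}

\begin{proof}
Let $Q$ be a cube of side $s_j$. If $j\ge1$, it splits into $\varepsilon^{-d}$ cubes of side $b_j$, and each contains at most one point of the net.

A $(j+1)$-cell with a tooth in $Q$ has its position in $Q-[0,s_{j+1})^d$. This set is covered by $(2/\varepsilon)^d$ cubes of side $b_{j+1}$. Cells with positions in one of these small cubes are close. By (C4), for each main direction at most one of them has a tooth in $Q$. It has only one such tooth, since its teeth are at least $s_j$ apart. So at most $d(2/\varepsilon)^d$ children have their position in $Q$.
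\end{proof}

\subsection{Definition of the subshift}

A configuration is \textbf{compatible} with a certificate if it shows the pattern $P_\tau$ on the block of every $(v,\tau)\in\cC_0$. Define
\[
X=\{x\in Y\mid x\text{ is compatible with some certificate}\}.
\]
Translates of certificates are certificates, so $X$ is shift invariant. At each level and position, the data of a certificate take finitely many values. Each instance of (C1)--(C5), of the net property and of compatibility involves only finitely many of these values and finitely many symbols. Hence the compatible pairs form a compact set, and its projection $X$ is closed.

For the same reason, if $z_N\in Y$ is compatible with a certificate of depth $N$ for each $N$, then every accumulation point of $(z_N)$ lies in $X$.

\section{Strong irreducibility}\label{sec:SI}

\begin{prop}\label{prop:SI}
For every choice of targets, $X$ is nonempty and is SI with gap $2s_0+3g$. Moreover,
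\[
h(X)\ge h(Y)-K\Bigl(\frac{q+2g}{s_0}\Bigr)^d\log|A|.
\]
\end{prop}

\subsection{Proof setup}

Let $x,y\in X$ and fix compatible certificates, whose parts we denote by $\cC_j^x,\Lambda_j^x$ and $\cC_j^y,\Lambda_j^y$. Let $\dist(E,F)>2s_0+3g$. Put
\[
\cE_0=\{v\mid\dist(Q_0(v),E)\le g\},\qquad\cF_0=\{v\mid\dist(Q_0(v),F)\le g\}.
\]
Since $Q_0(v)$ has diameter $s_0-1$, we have
\begin{equation}\label{eq:zones}
\dist\Bigl(E\cup\bigcup_{v\in\cE_0}Q_0(v),\ F\cup\bigcup_{v\in\cF_0}Q_0(v)\Bigr)>g+2.
\end{equation}
In particular $(\cE_0,\cF_0)$ is a coloring.

For $j\ge1$, let $\cE_j$ be the set of $v$ for which $Q_j(v)$ has color $\cE_{j-1}$ with respect to the coloring $(\cE_{j-1},\cF_{j-1})$. Define $\cF_j$ in the same way. By Corollary \ref{cor:apart},
\begin{equation}\label{eq:apart}
\dist(\cE_j,\cF_j)>3b_j.
\end{equation}
So $(\cE_j,\cF_j)$ is again a coloring. We call its free sites \textbf{$j$-free}. For $j\ge1$, a site $v$ is $j$-free exactly when $Q_j(v)$ is a free cube for the previous coloring.

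Fix $N\ge1$. It suffices to find a gluing $z\in Y$ of $x|_E$ and $y|_F$ that is compatible with a certificate of depth $N$. We build the certificate from level $N$ downwards, maintaining the property
\begin{equation}\tag{$*$}
\text{a cell of $\cC_j$ positioned in $\cE_j$ belongs to $\cC_j^x$, and one positioned in $\cF_j$ belongs to $\cC_j^y$.}
\end{equation}

\subsection{Performing the gluing}

\subsubsection*{Step A: Roots}

Let $1\le j\le N$. Keep the points of $\Lambda_j^x$ within $b_j$ of $\cE_j$, and the points of $\Lambda_j^y$ within $b_j$ of $\cF_j$. By \eqref{eq:apart}, the points kept are pairwise more than $b_j$ apart. Extend them to a $j$-net $\Lambda_j$.

Every site of $\cE_j$ is within $b_j$ of a point of $\Lambda_j^x$, and that point was kept. So the extension adds no point in $\cE_j$. By \eqref{eq:apart}, no point kept from $\Lambda_j^y$ lies in $\cE_j$ either. Thus $\Lambda_j\cap\cE_j\subseteq\Lambda_j^x$, and likewise $\Lambda_j\cap\cF_j\subseteq\Lambda_j^y$.

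Choose one root at each $v\in\Lambda_j$. If $v\in\cE_j$ take a root of $x$, and if $v\in\cF_j$ take a root of $y$. If $v$ is $j$-free, use any message in $T_j$.

\subsubsection*{Step B: Combs}

Let $\cC_N$ consist of the roots of level $N$. It satisfies $(*)$, and it satisfies (C2) by Lemma \ref{lem:sparse}.

Suppose that $j\ge1$ and that $\cC_j$ satisfies $(*)$ and (C2). We assign combs in two rounds.

\begin{enumerate}
\item A cell positioned in $\cE_j$ has a comb in the certificate of $x$. Modify that comb by Lemma \ref{lem:repair}. Treat cells positioned in $\cF_j$ in the same way, using $y$.

By \eqref{eq:apart}, two close cells from this round come from the same certificate. Their main directions and heights have not changed, so they satisfy (C4).

\item Enumerate the cells at $j$-free positions, and treat them in turn. For such a cell $(v,\tau)$, choose a direction in which $Q_j(v)$ has at least $\varepsilon s_j$ free slices. Since $6b_j+1\le s_j$, condition (C2) shows that at most $K-1$ other cells are close to $(v,\tau)$. Those that already have a comb with this main direction use at most $(K-1)m_j$ heights.

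Lemma \ref{lem:create} gives a comb whose teeth are $(j-1)$-free and whose heights are at least $s_{j-1}$ from all of those. So (C4) continues to hold.
\end{enumerate}

Let $\cC_{j-1}$ consist of the children of the cells of $\cC_j$ and, if $j\ge2$, the roots of level $j-1$. It satisfies (C2) by Lemma \ref{lem:sparse}.

To check $(*)$, consider a child positioned in $\cE_{j-1}$. Its parent is positioned in $\cE_j$, because every tooth of any other parent is $(j-1)$-free or lies in $\cF_{j-1}$. By Lemma \ref{lem:repair}, the child has the same index and position, and hence the same message, as a child of that parent in the certificate of $x$. So it belongs to $\cC_{j-1}^x$. The argument for $\cF_{j-1}$ is the same, and the roots satisfy $(*)$ by Step A.

\subsubsection*{Step C: Blocks and symbols}

We have reached $\cC_0$. Cells positioned in $\cE_0$ or $\cF_0$ keep their blocks from the certificate of $x$ or $y$ respectively. These blocks are pairwise more than $g$ apart, by (C5) for those certificates and by \eqref{eq:zones}.

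Give blocks to the remaining cells in turn. There are more than $(s_0-q)^d$ possible blocks in $Q_0(v)$. Another block can come within $g$ of one of them only if its cell is positioned less than $2s_0$ from $v$. By (C2) there are at most $4^dK$ such cells, and each excludes at most $(2q+2g)^d$ choices. By (P1) a choice remains. The new block is more than $g$ from $E\cup F$, because $v$ is $0$-free.

Let $E'$ be the union of $E$ and the blocks kept from $x$, and define $F'$ similarly. The sets $E'$, $F'$ and the new blocks are pairwise more than $g$ apart. Since $Y$ is SI, some $z\in Y$ agrees with $x$ on $E'$, agrees with $y$ on $F'$, and shows the required pattern on each new block. This $z$ is compatible with the certificate we have built, so strong irreducibility is proved.

\subsection{Nonemptiness and entropy}

Run the construction with $E=F=\emptyset$. Every site is then $j$-free for every $j$, so $x$ and $y$ are never used. We obtain a point of $X$.

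Now fix one certificate, and let $Z$ be the $g$-neighborhood of the union of its blocks. By (C2), the upper density of $Z$ is at most $\zeta=K(q+2g)^d/s_0^d$. Every point of $Y$ can be made compatible with the certificate by changing it only on $Z$. So the number of $n$-patterns of $Y$ exceeds that of $X$ by a factor of at most $|A|^{(\zeta+o(1))n^d}$. This completes the proof of Proposition \ref{prop:SI}. \qed

\section{Choosing the targets}\label{sec:messages}

\subsection{How many messages can one pattern contain?}

A \textbf{$0$-layout} is a cube of side $q$ in $[0,s_0)^d$. For $j\ge1$, a \textbf{$j$-layout} is a list of $m_j^{d-1}$ sites of $[0,s_j)^d$, each with a $(j-1)$-layout attached. Translating each attached layout by its site, a $j$-layout determines an ordered list of $t_j/t_0$ cubes of side $q$. They lie in $[0,2s_j)^d$, because $s_0+\dots+s_j\le2s_j$.

A word $\tau\in\{0,1\}^{t_j}$ is \textbf{readable} in a $2s_j$-pattern $P$ if, for some $j$-layout, $P$ shows $P_{\tau_1},P_{\tau_2},\dots$ on the successive cubes. Here $\tau_1,\tau_2,\dots$ are the consecutive subwords of $\tau$ of length $t_0$. This notion does not depend on the targets.

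\begin{lem}\label{lem:read}
Let $j\ge0$.
\begin{enumerate}
\item At most $2^{t_j/2}$ words are readable in any one $2s_j$-pattern.
\item If $x$ is compatible with a certificate containing the $j$-cell $(v,\tau)$, then $\tau$ is readable in the pattern of $x$ on $v+[0,2s_j)^d$.
\item If $j\ge1$ and $n\ge3s_j$, then every $n$-pattern of $X$ has a $2s_j$-subpattern in which some element of $T_j$ is readable.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G_j$ be the number of $j$-layouts. Then $G_0\le s_0^d$ and $G_j=(s_j^dG_{j-1})^{t_j/t_{j-1}}$, so
\[
\frac{\log G_j}{t_j}=\frac{\log G_{j-1}}{t_{j-1}}+\frac{d\log s_j}{t_{j-1}}.
\]
By (P3), $\log G_j\le t_j/2$. The $P_\tau$ are distinct, so each layout reads at most one word. This proves (1).

Part (2) follows from (C3) by induction. For (3), let the pattern be that of $x\in X$ on $[0,n)^d$. Some root of level $j$ has its position $v$ in $[0,2b_j]^d$. Then $v+[0,2s_j)^d\subseteq[0,n)^d$, and (2) applies.
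\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $q$ be a large power of $2$, and set
\[
s_0=q^2,\qquad m_j=2^j,\qquad s_j=2^js_{j-1}/\delta.
\]
Then (P2) holds. We have $\log s_j=O(\log q+j^2)$ and $t_j\ge2^jt_0$, so the left side of (P3) is $O(\log q/t_0)$. Fix $q$ so large that (P1) and (P3) hold and the entropy loss in Proposition \ref{prop:SI} is less than $\eta$.

Suppose that $3s_j\le n<3s_{j+1}$. Then $j\le\sqrt{2\log n}$ and $s_j>\delta2^{-j-1}n/3$. Therefore
\[
t_j=t_0\Bigl(\frac{\delta^js_j}{s_0}\Bigr)^{d-1}\ge\Bigl(\frac{(\delta/2)^{j+1}\,n}{3s_0}\Bigr)^{d-1}.
\]
Put $c=2(d-1)\log(2/\delta)$. Since $\sqrt2<2$, there is a $j_0\ge1$ such that for all $j\ge j_0$,
\begin{equation}\label{eq:large}
t_j\ge8\varphi(n)\ \text{ whenever }3s_j\le n<3s_{j+1},\qquad\text{and}\qquad(3s_{j+1})^{d+1}\le2^{t_j/8}.
\end{equation}
Set $n_0=3s_{j_0}$. For $j<j_0$ let $T_j$ contain all words.

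For $j\ge j_0$, call $\tau\in\{0,1\}^{t_j}$ \textbf{bad} if it is readable in a $2s_j$-subpattern of an element of $\cP_n$, for some $n$ with $3s_j\le n<3s_{j+1}$. By \eqref{eq:large} there are at most $2^{t_j/4}$ such subpatterns. By Lemma \ref{lem:read}(1), the proportion of bad words is at most $2^{-t_j/4}<1/2$.

For $i<j$, call $\tau\in\{0,1\}^{t_j}$ \textbf{$i$-rich} if, when it is cut into consecutive words of length $t_i$, every word of that length occurs. The proportion of words that are not $i$-rich is at most
\[
2^{t_i}(1-2^{-t_i})^{t_j/t_i},
\]
which tends to $0$ as $j\to\infty$. For $i\ge j_0$ choose $j(i)>i$, strictly increasing in $i$, so that this proportion is below $1/2$ when $j=j(i)$.

For $j\ge j_0$, let $T_j$ be the set of words that are not bad and, if $j=j(i)$, are also $i$-rich. These sets are nonempty. By Proposition \ref{prop:SI}, the resulting $X\subseteq Y$ is an SI subshift with $h(X)>h(Y)-\eta$.

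Conclusion (1) is immediate from Lemma \ref{lem:read}(3). For (2), let $x\in X$ and $3s_i\le n<3s_{i+1}$, where $i\ge j_0$. A certificate of $x$ has a root of level $j(i)$. Its message is $i$-rich, so its descendants of level $i$ carry all $2^{t_i}$ messages. By Lemma \ref{lem:read}(2), each of these is readable in some $2s_i$-pattern of $x$. By Lemma \ref{lem:read}(1),
\[
N_n(x)\ge N_{2s_i}(x)\ge2^{t_i/2}\ge2^{\varphi(n)}.
\]
This proves the theorem. \qed

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{cor:problem}]
The case $\alpha>d-1$ is excluded by Theorem \ref{thm:upper}(2). If $\alpha<d-1$, Theorem \ref{thm:main} gives an SI subshift $X$ satisfying the inequality for all $n\ge n_1$, with $n_1$ independent of the point.

Let $X_r$ be the subshift on $(2r+1)^d$ symbols in which distinct sites at distance at most $r$ carry different symbols. Any partial configuration obeying this rule extends greedily, so $X_r$ is SI. Each of its points uses at least $r^d$ symbols. For large $r$, the SI subshift $X\times X_r$ therefore satisfies the inequality for $n<n_1$ as well.
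\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kolmogorov}]
Let $Y=\{0,1\}^{\Z^d}$, and let $\cP_n$ consist of the $n$-patterns of Kolmogorov complexity less than $\varphi(n)-1$. There are at most $2^{\varphi(n)}$ of them, and they can be enumerated uniformly in $n$. Use the construction above, omitting the richness requirement. The complements of the $T_j$ are then uniformly computably enumerable. So the compatible pairs form an effectively closed subset of a computable product of finite sets. By compactness, the projection $X$ is effectively closed.
\end{proof}

\section{A sofic example}\label{sec:sofic}

It suffices to prove Theorem \ref{thm:sofic} for $d=2$. For larger $d$, put independent copies of the example on parallel coordinate planes. We first show that certain hierarchical conditions can be checked by an SFT, and then express the existence of a certificate in that form.

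We use two known theorems.
\begin{itemize}
\item \cite{AS,DRS}: If $W$ is an effectively closed $\Z$-subshift, then the $\Z^2$-configurations that are constant on columns and have rows in $W$ form a sofic shift.
\item \cite{Mozes}: Consider a substitution that replaces each symbol by a fixed $2\times2$ pattern. The configurations all of whose finite patterns occur in iterates of symbols form a sofic shift.
\end{itemize}
The method below, computing on sparse rows and columns, goes back to Robinson \cite{Robinson}. General soficity criteria for hierarchical systems are developed in \cite{CGPV}; for our purpose a direct argument is enough.

\subsection{Checking a hierarchy of labels}

Let $s_j=s_0L^j$, where $s_0,L\ge2$ are powers of $2$. A \textbf{grid} is a pair $\gamma=(\gamma_1,\gamma_2)$ of $2$-adic integers. Its \textbf{$j$-squares} are the squares $v+[0,s_j)^2$ with $v+\gamma\equiv0\pmod{s_j}$.

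Let $w_0\le w_1\le\cdots$ be a computable sequence of positive integers. A \textbf{labeling} gives each $j$-square a binary word of length $w_j$. Suppose we are given tests of the following kinds:
\begin{enumerate}
\item[(a)] for each $j$, a test on the labels of horizontally adjacent $j$-squares, and another for vertically adjacent ones;
\item[(b)] for each $j\ge1$ and each of the $L^2$ places for a $(j-1)$-square in a $j$-square, a test on the two labels;
\item[(c)] a test on the label of a $0$-square and the pattern of $x\in\{0,1\}^{\Z^2}$ on that square.
\end{enumerate}
For $j\ge1$, assume that the tests of level $j$ are Boolean circuits with at most $w_j$ binary gates, computable from $j$. A labeling is \textbf{valid for $x$} if it passes all tests.

\begin{lem}\label{lem:sofic}
There is an absolute constant $C$ with the following property. Suppose that $s_{j-1}\ge C2^jL^2w_j^2$ for all $j\ge1$. Let $X$ be a subshift such that every $x\in X$ has a valid labeling on every grid, and every $x$ with a valid labeling on some grid lies in $X$. Then $X$ is sofic.
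\end{lem}

\begin{proof}
Let $\nu$ denote the $2$-adic valuation. Given a grid $\gamma$, the \emph{level} of column $a$ is $\nu(a+\gamma_1)$, and that of row $b$ is $\nu(b+\gamma_2)$. Lines of level $j$ recur with period $2^{j+1}$. At most one row and one column have infinite level.

\emph{The machines.} Among the level $j$ columns through each $j$-square, declare the first $3w_j$ \emph{active}. Divide them into three areas of $w_j$ columns: label, history and work. Each active column stores a bit, and time runs upwards. For $j\ge1$, a row of level $j$ can \emph{access} the active columns of levels $j$ and $j-1$.

For $j\ge1$ there are heads of level $j$, spaced $s_j$ apart. They sit on accessible columns and remember the last three bits they have read. Each row of level $j$ carries one of the following instructions, which all these heads execute together:
\begin{itemize}
\item reset: erase the heads of level $j$, and create one on the first active level $j$ column of each $j$-square;
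\item move to the next accessible column on the left, or on the right;
\item read the bit under the head;
\item guess: let the bit under the head change arbitrarily;
\item require a specified relation among the three remembered bits;
\item wait.
\end{itemize}

Divide a $j$-square into $L$ horizontal strips of height $s_{j-1}$. In the lower half of the first strip, the program resets, copies the label area to the history area, and guesses a new label. It then runs the tests (a) against the history area and against the label area of the square to the right. In the upper half of each strip, it runs the tests (b) for the $L$ squares of level $j-1$ in that strip. Their labels are fixed throughout this half. The program never guesses on a column of level $j-1$.

Copying is done by guessing and requiring equality. A circuit is run by guessing the values of its gates in the work area, and then checking each gate and the output. Two adjacent $j$-squares meet at most $12Lw_j$ accessible columns, so each circuit takes $O(Lw_j^2)$ instructions. Each half strip thus needs $O(L^2w_j^2)$ instructions, and it contains $s_{j-1}/2^{j+2}$ rows of level $j$. If $C$ is large there are enough rows, and also enough columns for the three areas. Unused rows carry the instruction to wait.

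Level $0$ needs no heads. Its bits may change only at the bottom of a $0$-square, and its tests (a) and (c) have bounded range.

\emph{The background.} For nonzero $2$-adic integers $a,b$, let $\omega(a,b)$ record the parities of $\nu(a)$ and $\nu(b)$, and the truth values of
\[
\nu(b)=0,\qquad\nu(a)=\nu(b),\qquad\nu(a)=\nu(b)-1.
\]
The symbol $\omega(a,b)$ determines $\omega(2a+i,2b+i')$ for $i,i'\in\{0,1\}$. This defines a $2\times2$ substitution, whose subshift $\Omega$ is sofic by \cite{Mozes}. It contains $\omega(\,\cdot+\gamma)$ whenever $\gamma_1,\gamma_2\notin\Z$. By compactness, every point of $\Omega$ agrees with some $\omega(\,\cdot+\gamma)$ off the lines of infinite level. Where such a line crosses a line of finite level, the last two truth values are false.

Next, mark each column with the parity of its level, its coordinate $a+\gamma_1$ modulo $s_0$, whether it is active, and whether it is the first active column of its level in its square. A column of infinite level may carry any marks with the correct residue. The marks are a computable, locally constant function of $a+\gamma_1\ne0$. Hence, as $\gamma_1$ varies, the sequences of marks form an effectively closed $\Z$-subshift. In the same way, mark each row with the parity of its level, its residue and its instruction. Both layers are sofic by \cite{AS,DRS}.

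Require the parities in these layers to agree with those in $\Omega$. This forces all three to use the same grid. Indeed, if $\nu(\gamma_1-\gamma_1')=j<\infty$, then infinitely many $a$ have $\nu(a+\gamma_1)=j+1$, and for these $\nu(a+\gamma_1')=j$. The same applies to rows.

\emph{Local rules.} Over this background and a configuration $x$, the machines are described by rules of finite range. An active column carries its bit and two slots, one for a head of its own level and one for a head of the next level. These change only as described above. The layer $\Omega$ tells a row which slot it can access, and a move is transmitted by a signal along the row. On a row of finite level the accessible columns are periodic, so no signal arrives from infinity. Lines of infinite level do not interact with those of finite level.

We obtain a sofic shift. In any of its points, the contents of the label areas in the upper halves of the squares form a valid labeling for $x$. Conversely, a valid labeling on a grid with $\gamma_1,\gamma_2\notin\Z$ gives a point. So its projection to the $x$-coordinate is $X$.
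\end{proof}

\subsection{Proof of Theorem \ref{thm:sofic}}

Apply Section \ref{sec:construction} with $d=2$, $Y=\{0,1\}^{\Z^2}$, $g=0$ and
\[
m_j=2,\qquad t_j=2^jq^2,\qquad s_j=q^rL^j.
\]
Here $L\ge2/\delta$ and $q\ge4$ are powers of $2$, and $r\ge2$ is an integer. We specify them at the end. Condition (P2) holds. For fixed $r$ and $L$, conditions (P1) and (P3) hold once $q$ is large.

\subsubsection*{The targets}

Let $f_1,f_2,\dots$ be an effective enumeration of the partial computable functions $\Z^2\to\{0,1\}$. Suppose that $f_j$ is defined on $[0,3s_j)^2$. Let $\tau_j$ be the lexicographically first word of length $t_j$ that is readable in no $2s_j$-subpattern of $f_j$ on this square. It exists by Lemma \ref{lem:read}(1), since (P3) bounds the number of subpatterns by $4s_j^2\le2^{2+t_j/4}<2^{t_j/2}$. The map $j\mapsto\tau_j$ is partial computable. Put
\[
T_j=\begin{cases}\{\tau_j\}&\text{if $\tau_j$ is defined,}\\ \{0,1\}^{t_j}&\text{otherwise.}\end{cases}
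\]
The resulting subshift $X$ is SI by Proposition \ref{prop:SI}. By Lemma \ref{lem:read}(3), no total $f_j$ belongs to $X$. So $X$ has no computable point.

\subsubsection*{The labels}

For a $j$-square $S$, let $S^+$ be the union of $S$ and its eight neighbors. The label of $S$ records, with coordinates taken relative to $S$,
\begin{itemize}
\item the at most $9K$ cells of $\cC_j$ positioned in $S^+$, with their combs or blocks;
\item if $j\ge1$, the set $\Lambda_j\cap S^+$;
\item values $\theta_i\in\{0,1\}^{t_i}\cup\{*\}$ for $1\le i\le j$.
\end{itemize}
By (P3), $\log s_j\le t_j$. So this takes $O(t_j)$ bits, with an absolute implied constant.

The tests (a) require adjacent labels to agree on their common region and on the $\theta_i$. The labels of level $j$ are then restrictions of one global structure. These tests also check the following within the label of $S$.
\begin{itemize}
\item The combs or blocks have the required form, and (C2), (C4) and (C5) hold for the cells listed.
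\item If $j\ge1$, the listed points of $\Lambda_j$ are more than $b_j$ apart, and every site of $S$ is within $b_j$ of one of them. Each carries a cell, whose message is $\theta_j$ unless $\theta_j=*$.
\item For each $1\le i\le j$ such that the computation of $\tau_i$ halts within $j$ steps, $\theta_i=\tau_i$.
\end{itemize}
The test (b), for a $(j-1)$-square $S'\subseteq S$, requires the two labels to agree on $\theta_1,\dots,\theta_{j-1}$. It also requires that every child positioned in $S'$ of a cell listed by $S$ is listed by $S'$. The test (c) requires $x$ to agree on $S$ with the patterns prescribed on the listed blocks.

Suppose that $x\in X$. A compatible certificate gives a valid labeling on any grid, with $\theta_i=\tau_i$ when this is defined and $\theta_i=*$ otherwise. Conversely, in a valid labeling each $\theta_i$ has one value throughout, which equals $\tau_i$ whenever the latter is defined. Every instance of (C1)--(C5) and of compatibility is covered by some test. So the labeling describes a certificate compatible with $x$.

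\subsubsection*{The size of the tests}

Each test compares and adds boundedly many coordinates, and compares words of total length $O(t_j)$. This includes the covering condition on $\Lambda_j$, which asks whether boundedly many given squares cover $S$. The constants involved, and the $\tau_i$ found within $j$ steps, are built into the circuits. So, after padding the labels, we can take $w_j=t_j^{\,a}$ for an absolute positive integer $a$.

The hypothesis of Lemma \ref{lem:sofic} now reads
\[
q^rL^{j-1}\ge CL^2q^{4a}2^{(2a+1)j}\qquad(j\ge1).
\]
Take $r=4a+1$ and $L\ge\max(2/\delta,2^{2a+1})$. Then take $q\ge CL^3$, large enough for (P1) and (P3). Lemma \ref{lem:sofic} shows that $X$ is sofic. \qed

\section{Concluding remarks and problems}\label{sec:concluding}

Each level of the construction loses a constant factor in the amount of information stored per unit area. Balancing these losses against the distance between successive scales produces the factor $2^{-c\sqrt{\log n}}$. We do not know whether any loss is necessary.

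\begin{problem}
Is there an SI $\Z^d$ subshift in which $\liminf_n n^{1-d}\log N_n(x)>0$ for every point $x$?
\end{problem}

In Section \ref{sec:sofic} the messages are very short compared with the scales, and each target set shrinks at most once during the computation. Corollary \ref{cor:kolmogorov} has neither feature.

\begin{problem}
Is the critical exponent for $N_n$ still $d-1$ among SI sofic shifts? Can all large $n$-patterns of an SI sofic shift have Kolmogorov complexity at least $n^\alpha$, for some $\alpha>0$?
\end{problem}

Finally, the SFT that covers our sofic example is rigid, and it cannot be replaced by an SI one. Indeed, no SI SFT admits a continuous equivariant map into the example, since the image of a computable point would be computable. So the following question \cite[Problem 7.5]{Hochman} needs a different idea.

\begin{problem}
For $d\ge3$, must an SI $\Z^d$ SFT have a periodic point?
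\end{problem}

\end{document}
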